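\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.65cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\A}{\mathcal A}
\newcommand{\1}{\mathbf 1}
\newcommand{\EE}{\mathbb E}
\newcommand{\TT}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\UR}{\mathrm{UR}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\osc}{\operatorname{osc}}

\title{A finite-size criterion for exponential local determination\\ of all states below the bulk gap}
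\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider lattice fermions with an exponentially decaying interaction and a ground state $\omega$ with bulk gap $\gamma$. We prove a necessary and sufficient finite-size criterion for local determination of low-energy states. Suppose that, for one radius $R$ and for every Hamiltonian outside a ball of that radius, states of small energy differ from $\omega$ by at most half the trivial bound on the concentric ball of radius $C_*\log R$. Then, after an arbitrary modification outside an arbitrary region $U$, all states with energy at most $E$ agree with $\omega$ on a finite set $Y$ up to $C|Y|e^{-m\dist(Y,U^c)}$, for every $E<\gamma$. No weak coupling, frustration freeness or connection to a product state is assumed. For invertible ground states, a purely qualitative condition suffices.

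For interactions with exponential or stretched-exponential decay, this strengthens a recent theorem of Teufel in three ways. His transport and detectability hypotheses are replaced by a necessary condition, the energy window extends to the interacting gap, and the error decays with the same order as the interaction.
\end{abstract}

\section{Introduction}

A boundary or a defect can give an insulator excitations of arbitrarily small energy. One expects the interior to be unaffected as long as the available energy is too small to create a bulk excitation. Teufel \cite[Theorem~3.1]{T} recently proved a theorem of this kind, which he calls \emph{local determination of low-energy states}. His bulk interaction is a perturbation of a free fermion Hamiltonian with gap $g$. He assumes that its ground state $\omega$ is obtained from the free one by quasi-local transport, and that a local excitation detectability inequality (LED) holds. Both assumptions are verified at weak coupling.

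Suppose that this interaction decays like $e^{-\mu r^{\theta_{\rm in}}}$, with $0<\theta_{\rm in}\le1$, and is modified outside a region $U$. If $L\ge0$ implements the modified dynamics in a representation $\pi$, his theorem gives, for $A$ supported in $Y$,
\begin{equation}\label{eq:teufel}
 \|P(\pi(A)-\omega(A))P\|\le C(1+|Y|)^q\|A\|\,e^{-m\dist(Y,U^c)^\theta},
 \qquad P=\1_{[0,3g/4]}(L),
\end{equation}
for a fixed $\theta<\theta_{\rm in}$ and $1/2<q\le1$.

Three questions remain. Is the error exponentially small for short-range interactions? Can the window be extended to the gap of the interacting system? Which gapped systems have the property at all?

We answer these questions for every gapped ground state of an interaction with exponential or stretched-exponential decay. Theorem~\ref{thm:main} shows that a very weak form of \eqref{eq:teufel}, at one length scale and in one energy window, implies \eqref{eq:teufel} with $\theta=\theta_{\rm in}$, at all scales and in every window below the gap. The window and the order of decay are optimal. For invertible ground states, which include all transported states of \cite{T} in this decay class, Theorem~\ref{thm:invertible} shows that no quantitative input is needed. We do not improve the part of \cite{T} that concerns polynomially decaying interactions.

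Section~\ref{sec:setting} gives the setting, and Section~\ref{sec:results} states and discusses the results. Section~\ref{sec:tools} collects locality estimates and a duality between Hamiltonians and local channels. Sections~\ref{sec:UR} and~\ref{sec:cut} treat positive observables in balls, and Section~\ref{sec:cool} passes to arbitrary observables. Section~\ref{sec:proofs} completes the proofs.

\section{Setting}\label{sec:setting}

\subsection{Algebras, interactions, and ground states}

Let $(\Gamma,d)$ be a countably infinite metric space whose closed balls satisfy $|B_R(x)|\le C_\Gamma(1+R)^\nu$. We write $X^{(s)}$ for the closed $s$-neighborhood of $X$. Let $\A$ be the CAR algebra over $\Gamma$ with a fixed finite number of modes per site, and let $\Theta$ be its parity automorphism. The subalgebra of a region $X$ is $\A_X$, and its even part is $\A_X^+$. For finite $X$, $\A_X$ is a full matrix algebra, and an even element commutes with $\A_X$ exactly when it belongs to $\A_{X^c}$. Everything below also applies to spin systems, with $\Theta=\id$.

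The bulk interaction $\Phi$ consists of self-adjoint terms $\Phi(Z)\in\A_Z^+$, for finite $Z$, such that
\begin{equation}\label{eq:decay}
 \sup_x\sum_{Z\ni x}|Z|\,e^{\mu\diam Z}\|\Phi(Z)\|\le J
\end{equation}
for some $\mu,J>0$. Stretched-exponential decay of order $\theta_{\rm in}$ is included, since $d^{\theta_{\rm in}}$ is again a metric of polynomial growth. Let $\delta=\sum_Z[\Phi(Z),\,\cdot\,]$, and let $\tau$ be the dynamics generated by $i\delta$. For finite $X$, put
\[
 H_X:=\sum_{Z\subset X}\Phi(Z),\qquad H^X:=\sum_{Z\cap X\ne\emptyset}\Phi(Z).
\]

Throughout, $\omega$ is an even ground state of $\Phi$ with gap at least $\gamma>0$. This means that its GNS vector $\Omega$ and GNS Hamiltonian $L_\omega$ satisfy
\begin{equation}\label{eq:gap}
 L_\omega\Omega=0,\qquad L_\omega\ge\gamma\bigl(\1-|\Omega\rangle\langle\Omega|\bigr).
\end{equation}
In particular, $\omega$ is pure. We call $C_\Gamma,\nu,\mu,J,\gamma$ the \emph{model data}. The positive constants $C,c$ may change from line to line.

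We use the modifications of \cite{T}. An even interaction $\Xi$ with $\sup_x\sum_{Z\ni x}|Z|\|\Xi(Z)\|<\infty$ \emph{agrees with $\Phi$ in $U$} if $\Xi(Z)=\Phi(Z)$ for $Z\subset U$, and $\Xi(Z)\in\{0,\Phi(Z)\}$ whenever $Z$ meets both $U$ and $U^c$. It generates a dynamics \cite[Proposition~2.1]{T}. A \emph{positive-energy representation} of $\Xi$ is a unital representation $\pi$ together with a self-adjoint $L\ge0$ implementing this dynamics. A state $\rho$ is a \emph{local ground state in $U$} if $\operatorname{Re}\rho(V^*\delta(V))\ge0$ for all local $V\in\A_U$.

When $L$ is understood, we write $P_E:=\1_{[0,E]}(L)$.

\subsection{The finite-size condition}

\begin{definition}\label{def:FS}
Condition $\FS(\ell,R,E_0)$ holds if the following is true for every $x\in\Gamma$. Let $K\in\A^+_{B_R(x)^c}$ be local and self-adjoint, with $L:=H^{B_R(x)}+K\ge0$. Then, in the Fock representation,
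\[
 \|P_{E_0}(A-\omega(A))P_{E_0}\|\le\|A\|\qquad\text{for all }A\in\A^+_{B_\ell(x)}.
\]
\end{definition}

With $2\|A\|$ on the right, the inequality would always hold.

\begin{definition}\label{def:inv}
The state $\omega$ is \emph{invertible} if there are an auxiliary CAR algebra over $\Gamma$, an even state $\omega'$ on it, and a parity-preserving automorphism $\sigma$ of the stacked algebra $\A^{\rm st}$, with two properties. First, $(\omega\widehat\otimes\omega')\circ\sigma^{-1}$ is a product of even pure onsite states. Second, for some $0<\alpha\le1/2$ and all finite $X$, $A\in\A_X^{\rm st}$ and $s\ge0$,
\[
 \dist\bigl(\sigma^{\pm1}(A),\A^{\rm st}_{X^{(s)}}\bigr)\le C|X|\|A\|e^{-cs^\alpha}.
\]
\end{definition}

\section{Main results}\label{sec:results}

\subsection{Local determination of low-energy states}

\begin{theorem}[Finite-size criterion]\label{thm:main}
Let $0<E_0\le\gamma$. There is a constant $C_*$, depending only on $E_0$ and the model data, with the following property. Suppose that $\FS(\ell_0,R_0,E_0)$ holds for one pair with
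\[
 R_0\ge2,\qquad C_*\log R_0\le\ell_0\le R_0 .
\]
Then for every $0\le E<\gamma$ there are $C,m>0$, depending only on $E,E_0,R_0$ and the model data, such that the following hold for every $U\subset\Gamma$, every nonempty finite $Y$ and every $A\in\A_Y$.
\begin{enumerate}
\item[(i)] If $\Xi$ agrees with $\Phi$ in $U$ and $(\pi,L)$ is a positive-energy representation of $\Xi$, then
\begin{equation}\label{eq:main}
 \|P_E(\pi(A)-\omega(A))P_E\|\le C|Y|\,\|A\|\,e^{-m\dist(Y,U^c)}.
\end{equation}
The same constants work for $A\in\A_Y\otimes M_k$ and every $k$, with $\pi$, $\omega$ and $P_E$ tensored with the identity.
\item[(ii)] If $\rho$ is a local ground state in $U$, the right side of \eqref{eq:main} bounds $|\rho(A)-\omega(A)|$.
\end{enumerate}
Conversely, if \emph{(i)} holds for $E=E_0$, then $\FS(R/2,R,E_0)$ holds for all large $R$.
\end{theorem}

Interpolation with the trivial bound $2\|A\|$ replaces $(|Y|,m)$ by $(|Y|^q,qm)$, for any $0<q\le1$. Taking $U=\Gamma$ in (ii) shows that $\omega$ is the only ground state. Part (i) covers arbitrarily strong distant defects and finite samples with arbitrary even boundary terms, by the specializations in \cite[Section~3]{T}.

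\subsection{Invertible states and weakly interacting fermions}

\begin{theorem}[Qualitative criterion]\label{thm:invertible}
Let $\omega$ be invertible. Suppose that there is $E_0\in(0,\gamma]$ such that, for every $\ell$, $\FS(\ell,R,E_0)$ holds for some $R$. Then conclusions \emph{(i)} and \emph{(ii)} of Theorem~\ref{thm:main} hold for every $E<\gamma$, with constants depending on $E$ and the system.
\end{theorem}

The stretched-exponential transport hypothesis of \cite{T} implies invertibility \cite[Section~5.2]{T}. For gapped transported states, LED can therefore be replaced by local determination without any rate, which is clearly necessary.

\begin{corollary}\label{cor:weak}
Let $\Gamma$ be infinite, and assume the hypotheses of \cite[Theorem~3.1]{T} with stretched-exponential locality of order $\theta_{\rm in}\le1$. They hold, in particular, for sufficiently weak perturbations of gapped free fermions \cite[Proposition~2.6]{T}. Let $\gamma_\lambda\ge3g/4$ be the GNS gap of the interacting ground state. Then, for every $E<\gamma_\lambda$, estimate \eqref{eq:teufel} and its matrix version hold with $P=P_E$ and $\theta=\theta_{\rm in}$.
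\end{corollary}

\subsection{Discussion of the hypotheses}

\paragraph{The window is optimal.}
Take $U=\Gamma$ and $L=L_\omega$. Then \eqref{eq:main} gives $P_EA\Omega=\omega(A)\Omega$ for all local $A$, so $P_E$ has rank one. Hence \eqref{eq:main} fails for every $E$ above the actual gap.

\paragraph{The order of decay is optimal.}
On $\mathbb Z$, take three modes per site and put $T_x=a_{x,1}a_{x,2}+\text{h.c.}$ For small $\lambda\ne0$, consider
\[
 \sum_{x,j}n_{x,j}+\lambda\sum_{x\ne y}e^{-|x-y|^{\theta_{\rm in}}}n_{y,3}T_x .
\]
Its ground state is the vacuum, and every $n_{y,3}$ is conserved. After the defect $-2n_{0,3}$ is added, the ground state has $n_{0,3}=1$ and all other $n_{y,3}=0$. Diagonalizing a $2\times2$ matrix gives $|\langle T_x\rangle|=s/\sqrt{1+s^2}$ for $x\ne0$, where $s=|\lambda|e^{-|x|^{\theta_{\rm in}}}$.

\paragraph{Uniqueness and a gap do not suffice.}
The following is a variant of an example in \cite{BDDF}. Split $\mathbb N$ into intervals of increasing length. On each, take $\sum_x(n_x-n_{x+1})^2$ plus the occupation number of the left endpoint. The vacuum is the unique ground state, has gap one and is a product state. Yet reversing one endpoint term fills a whole interval.

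\paragraph{What remains open.}
For states that are not invertible, we do not know whether $C_*\log R_0$ can be replaced by a more slowly growing function. We do not optimize $m$ or treat the endpoint $E=\gamma$.

\subsection{Proof strategy}

\paragraph{1. An uncertainty relation.}
Condition $\FS$ implies $L+\gamma Q\ge E'>0$ for every projection $Q$ in the small ball with $\omega(Q)$ close to one. Given a positive observable $N$ with tiny $\omega(N)$, we choose $Q$ so that the time evolution of $N$ almost vanishes on its range. Then $N$ cannot distinguish the dynamics of $L$ from that of $L+\gamma Q$. The latter has no spectrum below $E'$, so $N$ is exponentially small on the low-energy states of $L$.

\paragraph{2. Cutting along a shell.}
We write the Hamiltonian as a sum of local terms that almost annihilate $\Omega$. By Step~1, a fraction of these terms can be subtracted from $L$ without destroying positivity. Repeating this removes the Hamiltonian from the middle of a thick shell. The part left inside the shell is the same for $L$ and for $L_\omega$, so the gap \eqref{eq:gap} transfers to $L$. We recover the uncertainty relation at a larger scale, now with $E'$ close to $\gamma$, and iterate.

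\paragraph{3. Arbitrary supports.}
By duality, the resulting inequalities provide local channels that lower the energy. We correct them to Lindblad generators that fix $\omega$ exactly and have exponential tails. Their semigroup drives every state to $\omega$ exponentially fast but hardly moves a low-energy state. This gives the factor $|Y|$ and the matrix estimate.

\subsection{Discussion of related literature}

The closest result is \cite{T}, whose formulation we adopt. Yarotsky \cite{Ya} proved exponential local determination of ground states for weak finite-range perturbations of product spin systems. Henheik, Teufel and Wessel \cite{HTW} deduced stability under arbitrary distant defects. Bachmann, De Roeck, Donvil and Fraas \cite{BDDF} obtained stretched-exponential stability for invertible frustration-free ground states, assuming local gaps and local indistinguishability at all scales. Capel, M\"obus and Schmidt-Brauns \cite{CMS} extended that approach to power-law interactions and states of small excess energy, with an error that grows with this energy. De Roeck and Sch\"utz \cite{DS15} obtained exponential bounds along gapped paths. Kim, Kitaev and Ranard \cite{KKR} derive global structure from local conditions on a ground state, in a setting without errors.

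Several tools come from earlier work. Theorem~\ref{thm:main} is modeled on the Dobrushin--Shlosman criterion for Gibbs measures \cite{DS}. Lemma~\ref{lem:terms} is the decomposition of Kitaev \cite{Ki} and Hastings \cite{Ha}. Lemma~\ref{lem:dual} is related to the variational characterization of ground states \cite{BKR} and to semidefinite programs for local energy extraction \cite{Al}. The link between uncertainty relations and lifting of the spectrum is known from random Schr\"odinger operators \cite{BLS}. An iteration over shrinking regions, applied to states, appears in \cite{BDDF}. The oscillation estimates of Section~\ref{sec:cool} follow \cite{AH,MZ}, and \cite{CLMP} derives local indistinguishability from rapid mixing.

\section{Locality estimates and local channels}\label{sec:tools}

In Sections~\ref{sec:tools} and~\ref{sec:UR}, constants depend only on the model data.

\subsection{Hamiltonians on a region}

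For finite $X$, an \emph{$X$-Hamiltonian} is a self-adjoint operator $L\ge0$, in a unital representation $\pi$ of $\A$, such that $L-\pi(H^X)$ commutes with $\pi(\A_X)$. We usually suppress $\pi$. The operator $L_\omega$ is an $X$-Hamiltonian for every $X$. We use three elementary facts.
\begin{itemize}
\item An $X$-Hamiltonian is an $X'$-Hamiltonian for every $X'\subset X$.
\item Subtracting a bounded self-adjoint operator that commutes with $\A_X$ gives another $X$-Hamiltonian, provided the result is nonnegative.
\item If $I\in\A_X$ and $O$ commutes with $\A_X$, and both are self-adjoint, then they act on different tensor factors. Writing $\inf$ for the bottom of the spectrum, we have
\begin{equation}\label{eq:inf}
 \inf(I+O)=\inf I+\inf O .
\end{equation}
\end{itemize}

Let $\tau^\Lambda$ be the dynamics generated by $H_\Lambda$. For $A\in\A_X$ and finite $\Lambda\supset X$, the Lieb--Robinson bound in the form of \cite[Lemma~6.4]{T} states that
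\[
 \sum_{Z\text{ meets }\Lambda\text{ and }\Lambda^c}\|[\Phi(Z),\tau_t^\Lambda(A)]\|\le C|X|\|A\|e^{v|t|-c\dist(X,\Lambda^c)},
\]
with $v$ determined by the model data. By Duhamel's formula, every $\Lambda$-Hamiltonian satisfies
\begin{equation}\label{eq:LR}
 \|e^{itL}Ae^{-itL}-\tau_t^\Lambda(A)\|\le C|X|\|A\|e^{v|t|-c\dist(X,\Lambda^c)}.
\end{equation}
The same bound holds for $\tau_t(A)-\tau_t^\Lambda(A)$. We also use exponential clustering \cite{HK,NS}: for $S\in\A_X^+$ and $W\in\A_{\Lambda^c}^+$,
\begin{equation}\label{eq:cluster}
 |\omega(SW)-\omega(S)\omega(W)|\le C|X|\|S\|\|W\|e^{-c\dist(X,\Lambda^c)}.
\end{equation}

Let $\EE_X$ be the tracial conditional expectation onto $\A_X$ \cite{AM}. It preserves parity, and $\EE_X\EE_{X'}=\EE_{X\cap X'}$. We put $\TT_X:=\EE_{X^c}$.

\begin{lemma}\label{lem:terms}
For every $\ell\ge1$ there are self-adjoint $h_x\in\A^+_{B_{\ell/2}(x)}$ with $\|h_x\|\le2J$ and $\omega(|h_x|)\le Ce^{-c\ell}$ that have the following property. For finite $W$ and finite $X\supset W^{(\ell/2)}$, there is a self-adjoint $K\in\A^+_{W^c}$ with
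\[
 \Bigl\|\sum_{x\in X}h_x-H^W-K\Bigr\|\le C|W|e^{-c\ell}.
\]
\end{lemma}

\begin{proof}
Let $\varphi_x=\sum_{Z\ni x}\Phi(Z)/|Z|$, and set
\[
 \tilde h_x=(2\pi\ell)^{-1/2}\int e^{-t^2/2\ell}\,\tau_t(\varphi_x)\,dt-\omega(\varphi_x).
\]
By \eqref{eq:gap}, $\|\tilde h_x\Omega\|\le Je^{-\gamma^2\ell/2}$. For $s\ge\ell/2$, discard the terms of $\varphi_x$ with diameter above $s/2$. Use \eqref{eq:LR} for $|t|\le bs$, with $b>0$ small, and the Gaussian tail for other times. This gives $\|\tilde h_x-\EE_{B_s(x)}\tilde h_x\|\le Ce^{-cs}$. The operators $h_x=\EE_{B_{\ell/2}(x)}\tilde h_x$ thus satisfy the first two bounds.

If $\Phi$ is restricted to a finite set $\Lambda$, the filtered terms add up to $H_\Lambda$ plus a scalar, because $\tau^\Lambda$ fixes $H_\Lambda$. The locality estimate is uniform in $\Lambda$, so in the limit $\sum_x[\tilde h_x,A]=\delta(A)$ for local $A$.

Now let $A\in\A_W$ and $T=\sum_{x\in X}h_x-H^W$. For $x\in W^{(\ell/2)}$ we have $\|h_x-\tilde h_x\|\le Ce^{-c\ell}$. For other $x$ we have $[h_x,A]=0$ and $\|[\tilde h_x,A]\|\le Ce^{-c\dist(x,W)}\|A\|$. Hence $\|[T,A]\|\le C|W|e^{-c\ell}\|A\|$. Let $K$ be the Haar average of $V^*TV$ over the unitaries $V\in\A_W$.
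\end{proof}

\subsection{Local channels}

A \emph{channel on} a finite set $X$ is a map
\[
 \cF(A)=\sum_jV_j^*\,\Theta^{|j|}(A)\,V_j,\qquad \sum_jV_j^*V_j=\1,
\]
where $V_j\in\A_X$ has parity $|j|\in\{0,1\}$. It is unital and completely positive (ucp), preserves parity and fixes $\A_{X^c}$. The channels on $X$ form a compact convex set that is closed under composition. The map $\TT_X$ is one of them: it is the product of the maps $A\mapsto\frac12(A+\mathfrak m\Theta(A)\mathfrak m)$ over the Majorana generators $\mathfrak m$ in $X$.

Put $V_j^\circ=V_j-\omega(V_j)$, and define
\[
 \Delta(\cF):=\cF(H^X)-H^X=\sum_jV_j^*\delta(V_j),\qquad
 S_\cF:=\sum_j(V_j^\circ)^*V_j^\circ .
\]
Then $0\le S_\cF\le4$, and \eqref{eq:gap} gives
\begin{equation}\label{eq:Sgap}
 \gamma\,\omega(S_\cF)\le\omega(\Delta(\cF)).
\end{equation}
Let $T=\sum_j\overline{\omega(V_j)}V_j^\circ$ and $\mathcal J(A)=\sum_j(V_j^\circ)^*\Theta^{|j|}(A)V_j^\circ$. Only even $V_j$ contribute to $T$. Expanding, we find
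\begin{equation}\label{eq:expand}
 \cF(A)-A=\mathcal J(A)+T^*A+AT-\omega(S_\cF)A,\qquad T^*T\le S_\cF .
\end{equation}
For every ucp map $\Psi$, the Schwarz inequality therefore gives
\begin{equation}\label{eq:disturb}
 \|\Psi(\cF(A)-A)\|\le C\bigl(\|\Psi(S_\cF)\|^{1/2}+\omega(S_\cF)\bigr)\|A\|.
\end{equation}
This remains true when all maps are tensored with the identity of $M_k$.

\begin{lemma}\label{lem:dual}
Let $X$ be finite, and let $N$ be local, even and self-adjoint. The following are equivalent.
\begin{enumerate}
\item[(a)] $H^X+K\ge N$ for every local self-adjoint $K\in\A^+_{X^c}$ with $H^X+K\ge0$.
\item[(b)] There is a channel $\cE$ on $X$ with $\Delta(\cE)\le-N$.
\item[(c)] $L\ge N$ for every $X$-Hamiltonian $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given (b), we have $0\le\sum_jV_j^*LV_j=L+\Delta(\cE)\le L-N$, which is (c). Clearly (c) implies (a).

Assume (a) and fix $\epsilon>0$. Choose a finite $\Lambda$ containing $X$ and the support of $N$, such that $H':=\EE_\Lambda H^X$ is within $\epsilon$ of $H^X$. By (a), every local $K\in\A^+_{X^c}$ with $K\le H'$ satisfies $K\le H'-N+2\epsilon$.

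Let $\rho$ be an even state on $\A_\Lambda$. Since $\Gamma$ is infinite, $\rho$ has an even pure extension $\psi$ to $\A_{\Lambda'}$, for some finite $\Lambda'\supset\Lambda$. Let $\mathcal C$ be the commutant of $\A_X$ in $\A_{\Lambda'}$. By Hahn--Banach, there is a state $\psi'$ on $\A_{\Lambda'}$ that equals $\psi$ on $\mathcal C$ and satisfies
\[
 \psi'(H')=\sup\{\psi(K):K=K^*\in\mathcal C,\ K\le H'\}.
\]
Averaging over parity restricts the supremum to even $K$, and these lie in $\A_{X^c}$. Thus $\psi'(H')\le\rho(H'-N)+2\epsilon$.

Since $\psi$ is pure, uniqueness of purifications gives $\psi'=\sum_j\psi(V_j^*\,\cdot\,V_j)$, with $V_j\in\A_X$ and $\sum_jV_j^*V_j=\1$. The even and odd parts of the $V_j$ define a channel $\cE$ on $X$. As $\psi$ and $H'$ are even, $\rho(\cE(H'))=\psi'(H')$.

So for each even $\rho$, some channel satisfies $\rho(\cE(H')-H'+N)\le2\epsilon$. By the minimax theorem, one channel works for all even $\rho$. The operator $\cE(H')-H'+N$ is even, so it is at most $2\epsilon$. Letting $\epsilon\to0$ and using compactness proves (b).
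\end{proof}

\section{Exponential bounds from an uncertainty relation}\label{sec:UR}

We say that $\UR(\ell,R,E,\epsilon)$ holds if
\[
 L+\gamma Q\ge E
\]
for every $x$, every $B_R(x)$-Hamiltonian $L$ and every projection $Q\in\A^+_{B_\ell(x)}$ with $\omega(Q)\ge1-\epsilon$.

Any two projections satisfy $P+N\le1+\|NP\|$. Hence, for $L\ge0$, a projection $Q$ and $0\le E\le\gamma$,
\begin{equation}\label{eq:two}
 L+\gamma Q\ge E(\1-P_E+Q)\ge E\bigl(1-\|(\1-Q)P_E\|\bigr).
\end{equation}

\begin{lemma}\label{lem:start}
For $0<E_0\le\gamma$, $\FS(\ell,R,E_0)$ implies $\UR(\ell,R,E_0/8,1/4)$.
\end{lemma}

\begin{proof}
For $L$ as in Definition~\ref{def:FS}, take $A=2Q-\1$. Since $\omega(Q)\ge3/4$, we obtain $P_{E_0}QP_{E_0}\ge\frac14P_{E_0}$. Then \eqref{eq:two} gives $L+\gamma Q\ge E_0(1-\sqrt3/2)\ge E_0/8$. Lemma~\ref{lem:dual} extends this inequality to all $B_R(x)$-Hamiltonians.
\end{proof}

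\begin{lemma}\label{lem:exp}
Let $1\le\ell\le R$, $0\le E<E'\le\gamma$ and $0<\epsilon<1$, and assume $\UR(\ell,R,E',\epsilon)$. For every $B_R(x)$-Hamiltonian and every $N\in\A^+_{B_{\ell/2}(x)}$ with $0\le N\le1$,
\begin{equation}\label{eq:exp}
 \|P_ENP_E\|\le C\epsilon^{-1}\ell^{\nu+3}\bigl(\omega(N)^{1/2}+e^{-c\ell}\bigr)+Ce^{-(E'-E)^2\ell/4}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\Lambda=B_\ell(x)$. By \eqref{eq:LR}, there is $b>0$ such that, for $|t|\le b\ell$, both $e^{itL}Ne^{-itL}$ and $\tau_t(N)$ are within $Ce^{-c\ell}$ of $\tau_t^\Lambda(N)$. With these constants, set $\eta=\omega(N)+Ce^{-c\ell}$. We may assume $\eta\le1$. Invariance of $\omega$ gives $\omega(\tau_t^\Lambda(N))\le\eta$ for these times.

Choose a $\sqrt\eta$-dense set $t_1,\dots,t_n$ in $[-b\ell,b\ell]$, with $n\le C\ell/\sqrt\eta$, and define
\[
 S=\sum_{j=1}^n\tau_{t_j}^\Lambda(N),\qquad Q=\1_{[0,n\eta/\epsilon]}(S)\in\A_\Lambda^+ .
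\]
Markov's inequality gives $\omega(Q)\ge1-\epsilon$. Thus $L':=L+\gamma Q\ge E'$. Moreover, $\|Q\tau_{t_j}^\Lambda(N)Q\|\le n\eta/\epsilon$, and the time derivative of $\tau_t^\Lambda(N)$ has norm at most $C\ell^\nu$. Therefore
\[
 \|N^{1/2}e^{-itL}Q\|^2\le\zeta^2:=C\epsilon^{-1}\ell^{\nu+1}\sqrt\eta\qquad(|t|\le b\ell).
\]
Duhamel's formula,
\[
 e^{-itL}-e^{-itL'}=i\gamma\int_0^te^{-isL}Qe^{-i(t-s)L'}\,ds,
\]
now yields $\|N^{1/2}(e^{-itL}-e^{-itL'})\|\le\gamma|t|\zeta$ for $|t|\le b\ell$.

Put $a=(E'-E)/2$. Let $\chi$ be the convolution of $\1_{[-a,E+a]}$ with the centered Gaussian density of variance $1/\ell$. Then $\chi(\xi)=\int f(t)e^{-it\xi}dt$ with $|f(t)|\le\gamma e^{-t^2/2\ell}$. Both $\|(\1-\chi(L))P_E\|$ and $\|\chi(L')\|$ are at most $2e^{-a^2\ell/2}$. Splitting the time integral at $|t|=b\ell$ gives
\[
 \|N^{1/2}P_E\|\le\|N^{1/2}(\chi(L)-\chi(L'))\|+4e^{-a^2\ell/2}
 \le C\ell\zeta+Ce^{-c\ell}+4e^{-a^2\ell/2}.
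\]
Squaring proves \eqref{eq:exp}.
\end{proof}

For $0\le N\le1$ and $E>0$, we have $N\le2P_ENP_E+2(\1-P_E)$. This turns \eqref{eq:exp} into an operator inequality:
\begin{equation}\label{eq:form}
 N\le\frac2E\,L+2\|P_ENP_E\|.
\end{equation}

\section{Cutting the Hamiltonian along a shell}\label{sec:cut}

Constants may now also depend on $E_0$. Put $p=2\nu+3$. Call $R\ge2$ \emph{good} if $\UR(\ell,R,E_0/8,1/4)$ holds for some $\ell$ with $C_*\log R\le\ell\le R$.

\begin{proposition}\label{prop:scale}
The following holds if $C_*$ is large enough. Let $R$ be good and $R^p\le R'\le R^{p^2}$. Then, for every $o\in\Gamma$, every $B_{R'}(o)$-Hamiltonian $L$ and every projection $Q\in\A^+_{B_{R'/2}(o)}$,
\begin{equation}\label{eq:scale}
 L+\gamma Q\ge\gamma\bigl(1-\omega(\1-Q)^{1/2}\bigr)-C/R .
\end{equation}
In particular, $R'$ is good.
\end{proposition}

\begin{proof}
Since $R\ge\ell\ge C_*\log2$, we may assume that $R$ and $\ell$ are large. Take the terms $h_x$ of Lemma~\ref{lem:terms} at scale $\ell$. Write $|x|=d(x,o)$, $N=\1-Q$ and $\beta=\omega(N)^{1/2}$. Set
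\[
 \eta=C|B_{R'}(o)|e^{-c\ell},
\]
with $C$ large and $c$ small enough for the estimates below. All sets in this proof lie in $B_{R'}(o)$.

\emph{Step 1: an extensive bound.}
We claim that there is $\kappa\in[cR^{-\nu},1/2]$ such that every $X^{(R)}$-Hamiltonian $\tilde L$ satisfies
\begin{equation}\label{eq:extensive}
 \kappa\sum_{x\in X}|h_x|\le\tilde L+\eta .
\end{equation}
Apply \eqref{eq:exp} and \eqref{eq:form} to $|h_x|/2J$, with $E'=E_0/8$ and $E=E_0/16$. This shows that every $B_R(x)$-Hamiltonian is bounded below by $c_1|h_x|-\eta_1$, where $c_1>0$ is a constant and $\eta_1=Ce^{-c\ell}$.

Split $X$ into at most $C_\Gamma(1+2R)^\nu$ classes, so that the balls $B_R(x)$ within a class are disjoint. If $x_1,x_2,\dots$ is a class, then $\tilde L-c_1|h_{x_1}|+\eta_1$ is nonnegative. It is therefore a $B_R(x_2)$-Hamiltonian, and we can repeat the subtraction. Induction gives $\tilde L\ge\sum_j(c_1|h_{x_j}|-\eta_1)$. Averaging over the classes proves \eqref{eq:extensive}.

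\emph{Step 2: removing the middle of a shell.}
Let $n=\lceil\ell/\kappa\rceil$. For a radius $a$ and $0\le j\le n$, define
\[
 W_j=\bigl\{x:\bigl||x|-a\bigr|\le2(n+1-j)R\bigr\},\qquad
 X_j=\bigl\{x:\bigl||x|-a\bigr|\le2(n+1-j)R-R\bigr\}.
\]
We take $a$ such that $R'/2<a-2(n+1)R$ and $a+2(n+1)R\le R'$. Note that $X_j^{(R)}\subset W_j$ and $W_{j+1}^{(\ell/2)}\subset X_j$.

Let $L_j$ be a $W_j$-Hamiltonian, with $j<n$. By Lemma~\ref{lem:terms}, $\sum_{x\in X_j}h_x$ is within $\eta$ of $H^{W_{j+1}}+K_j$, where $K_j$ commutes with $\A_{W_{j+1}}$. By \eqref{eq:extensive},
\[
 L_{j+1}:=(1-\kappa)^{-1}\bigl(L_j-\kappa H^{W_{j+1}}-\kappa K_j+2\eta\bigr)
\]
is nonnegative. It is thus a $W_{j+1}$-Hamiltonian, and
\[
 L_j\ge(1-\kappa)L_{j+1}+\kappa\sum_{x\in X_j}h_x-3\eta .
\]
Iterate this inequality and drop $L_n\ge0$. The total coefficient of $h_x$ is $\sum_{j<n}\kappa(1-\kappa)^j\1_{X_j}(x)$, which is at least $1-e^{-\ell}$ on $W_n$. Raising it to one on $W_n$ costs at most $\eta$. Hence every $W_0$-Hamiltonian $L_0$ satisfies
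\begin{equation}\label{eq:peel}
 L_0\ge\Sigma-4n\eta,\qquad \Sigma:=\sum_x\phi(x)h_x .
\end{equation}
Here $0\le\phi\le1$, $\phi=1$ on $W_n$ and $\phi=0$ outside $X_0$. The function $\phi$ does not depend on $L_0$.

\emph{Step 3: comparison with the ground-state representation.}
Put
\[
 Y=B_{a-R}(o),\qquad I=\sum_{|x|\le a}(1-\phi(x))h_x .
\]
Only sites with $|x|<a-2R$ contribute to $I$, so $I$ and $N$ belong to $\A_Y$. In $I+\Sigma$, all $h_x$ with $|x|\le a$ have coefficient one, and the others commute with $\A_Y$. Lemma~\ref{lem:terms} gives a self-adjoint $T$ such that $T-H^Y$ commutes with $\A_Y$ and $\|I+\Sigma-T\|\le\eta$. Also, $|\omega(I)|\le\eta$ and $|\omega(T)|\le2\eta$. Both $L_\omega-T$ and $L-T$ commute with $\A_Y$.

By \eqref{eq:gap} and $|\Omega\rangle\langle\Omega|+N\le1+\beta$, the operator $L_\omega-\gamma N+\gamma\beta$ is nonnegative. Since $N$ is even and supported away from $W_0$, this operator is a $W_0$-Hamiltonian. So \eqref{eq:peel} gives
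\[
 (I-\gamma N)+(L_\omega-T)\ge-\gamma\beta-Cn\eta .
\]
Testing with $\Omega$ shows that $\inf(L_\omega-T)\le2\eta$. By \eqref{eq:inf},
\begin{equation}\label{eq:inner}
 I\ge\gamma N-\gamma\beta-Cn\eta .
\end{equation}
This is an inequality in $\A_Y$, so it holds in every representation.

Next apply \eqref{eq:peel} to $L$, which gives $I+(L-T)\ge-Cn\eta$. Since $\inf I\le\omega(I)\le\eta$, \eqref{eq:inf} yields $L-T\ge-Cn\eta$. Thus $L\ge I+\Sigma-Cn\eta$, and by \eqref{eq:inner},
\begin{equation}\label{eq:oneshell}
 L+\sum_{x\in X_0}|h_x|\ge\gamma N-\gamma\beta-Cn\eta .
\end{equation}

\emph{Step 4: averaging over shells.}
Since $n\le CR^{\nu+1}$, there are $n'\ge cR'R^{-\nu-2}$ admissible radii $a$ with disjoint shells $W_0$. The choice of $p$ gives $n'\kappa\ge cR$. Average \eqref{eq:oneshell} over these radii, and apply \eqref{eq:extensive} to the union of the sets $X_0$. We obtain
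\[
 (1+C/R)\,L\ge\gamma N-\gamma\beta-Cn\eta .
\]
For large $C_*$, we have $n\eta\le CR^{\nu+1+\nu p^2}e^{-c\ell}\le C/R$. Dividing by $1+C/R$ and adding $\gamma Q$ proves \eqref{eq:scale}.

If $\omega(Q)\ge3/4$, the right side of \eqref{eq:scale} is at least $\gamma/2-C/R\ge E_0/8$. Finally, $R'/2\ge C_*\log R'$, because $R\ge C_*\log R$ and $R'\ge R^p$ with $R$ large. Hence $R'$ is good.
\end{proof}

From here through the proof of Theorem~\ref{thm:main}, we assume its hypothesis and let constants depend on $R_0$.

\begin{corollary}\label{cor:balls}
Let $s\ge1$, and let $N\in\A^+_{B_s(x)}$ satisfy $0\le N\le1$. For $E<\gamma$, every $B_{4s}(x)$-Hamiltonian satisfies
\begin{equation}\label{eq:balls}
 \|P_ENP_E\|\le Cs^{\nu+3}\bigl(\omega(N)^{1/2}+e^{-cs}\bigr),
\end{equation}
with $C,c$ depending on $E$. Moreover, there is a channel $\cE$ on $B_{4s}(x)$ with
\begin{equation}\label{eq:ballchannel}
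 N+\frac4\gamma\,\Delta(\cE)\le Cs^{\nu+3}\bigl(\omega(N)^{1/2}+e^{-cs}\bigr).
\end{equation}
\end{corollary}

\begin{proof}
The radius $R_0$ is good by Lemma~\ref{lem:start}. By Proposition~\ref{prop:scale} and induction, so is $R_0^{p^j}$ for every $j\ge0$. Hence \eqref{eq:scale} holds for every $R'\ge R_0^p$, with some $R\ge(R')^{1/p^2}$.

Put $E'=(E+\gamma)/2$, and choose $\epsilon$ with $\gamma(1-\sqrt\epsilon)>E'$. Then $\UR(2s,4s,E',\epsilon)$ holds for all large $s$, and Lemma~\ref{lem:exp} gives \eqref{eq:balls}. For bounded $s$, increase $C$. Finally, \eqref{eq:ballchannel} follows from \eqref{eq:form} with $E=\gamma/2$ and Lemma~\ref{lem:dual}.
\end{proof}

\section{Local state estimates from a cooling dynamics}\label{sec:cool}

Let $\ell$ be large, put $R=2\ell$, and take $h_x$ from Lemma~\ref{lem:terms}. Until $\ell$ is fixed after Lemma~\ref{lem:contract}, constants do not depend on $\ell$. The symbol $\varepsilon$ denotes a varying positive quantity bounded by $Ce^{-c\ell}$; it absorbs polynomial factors in $\ell$. Observables may belong to $\A\otimes M_k$, with all maps acting on the first factor. Norms of maps are completely bounded norms.

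By \eqref{eq:ballchannel}, there are channels $\cE_x$ on $B_R(x)$ with
\begin{equation}\label{eq:cool}
 \Delta(\cE_x)\le-c_0|h_x|+\varepsilon,\qquad c_0=\gamma/8J .
\end{equation}
Then \eqref{eq:Sgap} and \eqref{eq:disturb} give $\omega(S_{\cE_x})\le\varepsilon$ and $\|\omega\circ\cE_x-\omega\|\le\varepsilon$.

\subsection{Generators that fix the ground state}

A linear map is \emph{supported in $X$} if it vanishes on $\A_{X^c}$ and commutes with $\TT_{\{y\}}$ for all $y\notin X$.

\begin{lemma}\label{lem:exact}
For every $x$ there are an even $\Pi_x\in\A$ and a bounded Lindblad generator $\cL_x$ with the following properties.
\begin{enumerate}
\item[(i)] $\Pi_x\Omega=0$, $\|\Pi_x\|\le2$, and $\|\Pi_x-\EE_{B_s(x)}\Pi_x\|\le Ce^{-cs}$ for $s\ge R$.
\item[(ii)] $\cL_x=\sum_{j\ge0}\cM_{x,j}$, where $\cM_{x,j}$ is supported in $B_{2^jR}(x)$, $\cM_{x,0}=\cE_x-\id$, and $\|\cM_{x,j}\|\le Ce^{-c2^j\ell}$ for $j\ge1$.
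\item[(iii)] $\|\Psi(\cL_xA)\|\le C\|\Psi(\Pi_x^*\Pi_x)\|^{1/2}\|A\|$ for every ucp map $\Psi$ on $\A$. In particular, $\omega\circ\cL_x=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use \eqref{eq:expand} for $\cE_x$, and write $S=S_{\cE_x}$ and $G=(T^*-T)/2i$. Taking $A=\1$ there gives $T+T^*=\omega(S)-S$. It follows that $\omega(G^2)\le C\omega(S)$. For even $\Pi$, define the Lindblad generator
\[
 \cL[\Pi](A)=\Pi^*\mathcal J(A)\Pi-\tfrac12\{\Pi^*S\Pi,A\}+i[\Pi^*G\Pi,A].
\]
Then $\cL[\1]=\cE_x-\id$. If $\Pi\in\A^+_X$ and $X\supset B_R(x)$, then $\cL[\Pi]$ is supported in $X$.

Choose $\eta>0$ with $\omega(S+G^2)\le\eta\le\varepsilon$, and let $\Pi^{(0)}=\1_{(\sqrt\eta,\infty)}(S+G^2)$. Each of
\[
 \|\Pi^{(0)}\Omega\|,\qquad\|S^{1/2}(\1-\Pi^{(0)})\|,\qquad\|G(\1-\Pi^{(0)})\|
\]
is at most $\eta^{1/4}$. Hence $\|\cL[\Pi^{(0)}]-\cL[\1]\|\le\varepsilon$.

We now correct $\Pi^{(0)}$ to an exact annihilator. Suppose that $\Pi^{(j-1)}\in\A^+_{B_{2^{j-1}R}(x)}$ has norm at most two. Put $\xi=\Pi^{(j-1)}\Omega$ and $\Lambda=B_{2^jR}(x)$. By \eqref{eq:cluster}, the vector functionals of $\xi$ and $\|\xi\|\Omega$ differ on $\A^+_{\Lambda^c}$ by at most $Ce^{-c2^j\ell}$ in norm. Both functionals are even and the GNS representation is irreducible. By Kaplansky's density theorem, the same bound therefore holds on the whole commutant of $\A_\Lambda$.

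If two vectors have reduced density operators at trace distance $\eta'$ on one tensor factor, then a unitary on the other, finite-dimensional, factor brings them within distance $\sqrt{\eta'}$. This is Uhlmann's theorem \cite{Uh} combined with the Powers--St\o rmer inequality. So there is a unitary $V\in\A_\Lambda$ with $\|\xi-\|\xi\|V\Omega\|\le Ce^{-c2^j\ell}$. Replacing $V$ by its even part $V_+$ does not increase this error. Set $\Pi^{(j)}=\Pi^{(j-1)}-\|\xi\|V_+$. Then
\[
 \|\Pi^{(j)}\Omega\|\le Ce^{-c2^j\ell},\qquad
 \|\Pi^{(j)}-\Pi^{(j-1)}\|\le\|\Pi^{(j-1)}\Omega\|.
\]
For large $\ell$ the increments sum to less than one, so the construction continues.

The limit $\Pi_x$ satisfies (i). Put $\cL_x=\cL[\Pi_x]$. Telescoping along $\1,\Pi^{(1)},\Pi^{(2)},\dots$ gives (ii). Every term of $\cL_xA$ has the form $\Pi_x^*A'$ or $A'\Pi_x$, with $\|A'\|\le C\|A\|$. The Schwarz inequality then gives (iii).
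\end{proof}

\subsection{Propagation and cooling}

For finite $X$, put
\[
 \cD_X=\sum_{x\in X}(\cE_x-\id),\qquad \cL_X=\sum_{x\in X}\cL_x .
\]
Both generate ucp semigroups, and $e^{t\cD_X}$ is a channel on $X^{(R)}$. Define
\[
 a_y(A)=\|A-\TT_{\{y\}}A\|,\qquad\osc(A)=\sum_ya_y(A).
\]
Telescoping gives $\|A-\TT_WA\|\le\sum_{y\in W}a_y(A)$ for every $W\subset\Gamma$.

If $\cM$ is supported in $W$, then $[\cM,\TT_{\{y\}}]$ vanishes on $\A_{W^c}$, and it is zero for $y\notin W$. Therefore
\[
 \|[\cM,\TT_{\{y\}}]A\|\le2\|\cM\|\,\1_W(y)\sum_{z\in W}a_z(A).
\]
Let $\mathcal G$ be $\cD_X$ or $\cL_X$, and put $A_t=e^{t\mathcal G}A$. The operator $B_t=A_t-\TT_{\{y\}}A_t$ solves $\dot B_t=\mathcal GB_t+[\mathcal G,\TT_{\{y\}}]A_t$. Contractivity of the semigroup and Gronwall's inequality give
\begin{equation}\label{eq:osc}
 a_y(A_t)\le\sum_z(e^{tM})_{yz}\,a_z(A),\qquad
 M_{yz}:=2\sum_{x,j:\ y,z\in B_{2^jR}(x)}\|\cM_{x,j}\|.
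\end{equation}
The matrix $M$ is symmetric. By Lemma~\ref{lem:exact}(ii), $\sum_zM_{yz}e^{d(y,z)/R}\le u:=C\ell^{2\nu}$. Hence
\begin{equation}\label{eq:cone}
 \sum_{z:\ d(y,z)>s}(e^{tM})_{yz}\le e^{ut-s/R}.
\end{equation}
Put $r=R\ell(u+1)$, which is polynomially bounded in $\ell$. For $s=r$ and $t\le\ell$, the right side of \eqref{eq:cone} is at most $e^{-\ell}$. In particular,
\begin{equation}\label{eq:spread}
 \|A_t-\EE_{Y^{(r)}}A_t\|\le2|Y|e^{-\ell}\|A\|\qquad(A\in\A_Y,\ 0\le t\le\ell).
\end{equation}

The next lemma says that the cooling dynamics repairs any local operation on the ground state.

\begin{lemma}\label{lem:repair}
Let $\cF$ be a channel on $B_s(y)$, with $s\le5r$, and let $X=B_{s+2r}(y)$. Then the channel $\cR=\cF\circ e^{\ell\cD_X}$ satisfies $\omega(S_\cR)\le\varepsilon$.
\end{lemma}

\begin{proof}
Put $W=X^{(R)}$, $\rho_t=\omega\circ\cF\circ e^{t\cD_X}$ and $w(t)=\rho_t(H^W)-\omega(H^W)$. By \eqref{eq:cool},
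\[
 w'(t)\le-c_0\sum_{x\in X}\rho_t(|h_x|)+\varepsilon .
\]
The states $\rho_t$ and $\omega$ agree on $\A_{W^c}$. Lemma~\ref{lem:terms} therefore gives
\[
 w(t)\le\sum_{x\in W^{(\ell/2)}}\rho_t(|h_x|)+\varepsilon .
\]
For $x\notin X$ and $t\le\ell$, \eqref{eq:spread} shows that $e^{t\cD_X}|h_x|$ is within $\varepsilon$ of an operator supported outside $B_s(y)$, which $\cF$ fixes. Since $\|\omega\circ\cD_X\|\le\varepsilon$, it follows that $\rho_t(|h_x|)\le\omega(|h_x|)+\varepsilon\le\varepsilon$.

Thus $w'\le-c_0w+\varepsilon$ on $[0,\ell]$. As $w(0)\le2J|W|$, we get $w(\ell)\le\varepsilon$. Finally, $w(\ell)=\omega(\Delta(\cR))$, so \eqref{eq:Sgap} applies.
\end{proof}

\begin{lemma}\label{lem:contract}
Let $X$ be finite and $X^\circ=\{y:B_{7r}(y)\subset X\}$. If $\ell$ is large enough, then for all $A\in\A\otimes M_k$,
\[
 \sum_{y\in X^\circ}a_y(e^{\ell\cL_X}A)\le\tfrac12\osc(A).
\]
\end{lemma}

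\begin{proof}
Fix $y\in X^\circ$ and write $B_s=B_s(y)$. Let $\cR=\TT_{B_r}\circ e^{\ell\cD_{B_{3r}}}$, which is a channel on $B_{4r}$, and let $S=S_\cR$. Lemma~\ref{lem:repair} gives $\omega(S)\le\varepsilon$. We first show that
\begin{equation}\label{eq:mix}
 \|e^{\ell\cL_X}S\|\le\varepsilon .
\end{equation}

For $t\le\ell$, the positive even operator $S_t=e^{t\cD_{B_{7r}}}S$ belongs to $\A_{B_{8r}}$. By \eqref{eq:spread}, it is within $\varepsilon$ of $\EE_{B_{5r}}S_t$. Let $\psi$ be a top eigenvector of $\EE_{B_{5r}}S_\ell$ with definite parity, and let $(\psi_j)$ be an orthonormal basis of the local Fock space whose vectors have definite parity. The channel $\cF$ on $B_{5r}$ with operators $V_j=|\psi\rangle\langle\psi_j|$ maps $\EE_{B_{5r}}S_\ell$ to its norm times $\1$. Lemma~\ref{lem:repair} with $s=5r$, together with \eqref{eq:disturb} for $\Psi=\omega$, gives
\[
 \|S_\ell\|\le\omega(\cF(S_\ell))+\varepsilon\le\omega(S)+\varepsilon\le\varepsilon .
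\]

In $(\cL_X-\cD_{B_{7r}})S_t$, only terms $\cM_{x,j}$ whose balls meet $B_{8r}$ contribute. Those with $j\ge1$ have total norm at most $\varepsilon$. Those with $j=0$ have $x\notin B_{7r}$, so they vanish on $\A_{B_{5r}}$, and there are polynomially many of them. Hence $\|(\cL_X-\cD_{B_{7r}})S_t\|\le\varepsilon$. Duhamel's formula now proves \eqref{eq:mix}.

By \eqref{eq:mix} and \eqref{eq:disturb} with $\Psi=e^{\ell\cL_X}$, every $A$ satisfies $\|e^{\ell\cL_X}(A-\cR A)\|\le\varepsilon\|A\|$. Since $a_z(\cR A)=0$ for $z\in B_r$, \eqref{eq:osc} and \eqref{eq:cone} give $a_y(e^{\ell\cL_X}\cR A)\le2e^{-\ell}\|A\|$. Thus $a_y(e^{\ell\cL_X}A)\le\varepsilon\|A\|$ for all $A$.

Apply this bound to $A-\TT_{B_r}A$, and apply \eqref{eq:osc} to $\TT_{B_r}A$. The result is
\[
 a_y(e^{\ell\cL_X}A)\le\varepsilon\sum_{z\in B_r(y)}a_z(A)+\sum_{z\notin B_r(y)}(e^{\ell M})_{yz}\,a_z(A).
\]
The sum over $y\in X^\circ$ is at most $(C_\Gamma(1+r)^\nu\varepsilon+e^{-\ell})\osc(A)$. This is at most $\frac12\osc(A)$ for large $\ell$.
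\end{proof}

We now fix $\ell$ and allow constants to depend on it.

\begin{proposition}\label{prop:reconstruct}
For every ucp map $\Psi$ on $\A$, nonempty finite $Y$, $A\in\A_Y\otimes M_k$ and $D\ge0$,
\[
 \|\Psi(A)-\omega(A)\|\le C|Y|\|A\|\Bigl(e^{-cD}+(1+D)^{\nu+1}\max_{x\in Y^{(D)}}\|\Psi(\Pi_x^*\Pi_x)\|^{1/2}\Bigr).
\]
\end{proposition}

\begin{proof}
Put $X=Y^{(D)}$, $A_t=e^{t\cL_X}A$ and $n=\lfloor D/(2Ru\ell)\rfloor$. Every $y\notin X^\circ$ satisfies $\dist(y,Y)>D-7r$. For $t\le n\ell$, \eqref{eq:osc} and \eqref{eq:cone} therefore give
\[
 \sum_{y\notin X^\circ}a_y(A_t)\le C|Y|\|A\|e^{-D/2R}.
\]
By Lemma~\ref{lem:contract}, for $j<n$,
\[
 \osc(A_{(j+1)\ell})\le\tfrac12\osc(A_{j\ell})+C|Y|\|A\|e^{-D/2R}.
\]
Since $\osc(A)\le2|Y|\|A\|$, we obtain $\osc(A_{n\ell})\le C|Y|\|A\|e^{-cD}$. The semigroup preserves $\omega$, so
\[
 \|A_{n\ell}-\omega(A)\|\le2\|A_{n\ell}-\TT_\Gamma A_{n\ell}\|\le C|Y|\|A\|e^{-cD}.
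\]
On the other hand, Lemma~\ref{lem:exact}(iii) gives
\[
 \|\Psi(A_{n\ell}-A)\|\le Cn\ell\,\|A\|\sum_{x\in X}\|\Psi(\Pi_x^*\Pi_x)\|^{1/2}.
\]
Add the two bounds, using $n\ell\le CD$ and $|X|\le C_\Gamma|Y|(1+D)^\nu$.
\end{proof}

\section{Proofs of local determination}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D=\dist(Y,U^c)$. If $U=\Gamma$, use an arbitrary finite $D$ and let it tend to infinity at the end. We may assume that $D$ is large. In case (i), let $\Psi$ be the compression of $\pi$ to the range of $P_E$, which we may assume nonzero. In case (ii), let $\Psi=\rho$. By Proposition~\ref{prop:reconstruct}, it suffices to prove
\begin{equation}\label{eq:goal}
 \|\Psi(\Pi_x^*\Pi_x)\|\le Ce^{-cD}\qquad(x\in Y^{(D/2)}).
\end{equation}
Put $s=D/16$, $B=B_{4s}(x)\subset U$, $\Pi'=\EE_{B_s(x)}\Pi_x$ and $N=\frac14(\Pi')^*\Pi'$. By Lemma~\ref{lem:exact}(i), $0\le N\le1$, and both $\|\Pi_x^*\Pi_x-4N\|$ and $\omega(N)$ are at most $Ce^{-cD}$.

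In case (ii), $\rho(\Delta(\cE))\ge0$ for every channel $\cE$ on $B$. So \eqref{eq:ballchannel} gives \eqref{eq:goal}.

In case (i), let $W=\sum_{Z\cap B\ne\emptyset}(\Phi(Z)-\Xi(Z))$. Each nonzero term is a bulk term that meets both $B$ and $U^c$. Hence $\|W\|\le J|B|e^{-\mu D/4}$. For local $A'$, the operator $\pi(A')$ preserves the domain of $L$, and $[L,\pi(A')]=\sum_Z\pi([\Xi(Z),A'])$. Therefore $L'=L+\pi(W)+\|W\|$ is a $B$-Hamiltonian.

Put $E'=(E+\gamma)/2$ and $P'=\1_{[0,E']}(L')$. By \eqref{eq:balls}, $\|N^{1/2}P'\|\le Ce^{-cD}$. The operator $T=(\1-P')P_E$ satisfies
\[
 L'T-TL=(\1-P')(L'-L)P_E,\qquad\|L'T\|\ge E'\|T\|,\qquad\|TL\|\le E\|T\|.
\]
Thus $\|T\|\le2\|W\|/(E'-E)$. It follows that $\|N^{1/2}P_E\|\le Ce^{-cD}$, which proves \eqref{eq:goal}.

For the converse, note that each $L$ in Definition~\ref{def:FS} implements an interaction agreeing with $\Phi$ in $B_R(x)$. For $Y=B_{R/2}(x)$, the right side of \eqref{eq:main} is at most $\|A\|$ once $R$ is large.
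\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
In the metric $d^{\theta_{\rm in}}$, the bulk interaction satisfies \eqref{eq:decay}. Its transported ground state is even, and it satisfies \eqref{eq:gap} with $\gamma=\gamma_\lambda\ge3g/4$ by \cite[Corollary~3.2]{T}. In this metric, \eqref{eq:teufel} gives $\FS(R/2,R,3g/4)$ for all large $R$. Apply Theorem~\ref{thm:main}, and interpolate with the trivial bound to obtain the support exponent $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invertible}]
Let $p_y$ be the support projection of the onsite state at $y$ in Definition~\ref{def:inv}. Define $N_y\in\A$ by requiring, for all states $\rho$,
\[
 \rho(N_y)=(\rho\widehat\otimes\omega')\bigl(\sigma^{-1}(\1-p_y)\bigr).
\]
Then $N_y$ is even, $0\le N_y\le1$, $\omega(N_y)=0$ and $\|N_y-\EE_{B_s(y)}N_y\|\le Ce^{-cs^\alpha}$.

For $A\in\A_{B_s(x)}$, approximate $\sigma(A)$ by an operator in $B_{2s}(x)$. The projection $\prod_{y\in B_{2s}(x)}p_y$ has rank one in that algebra, and its complement is at most $\sum_y(\1-p_y)$. As in \cite[Lemma~5.2]{T}, Cauchy--Schwarz gives
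\begin{equation}\label{eq:union}
 |\rho(A)-\omega(A)|\le C\|A\|\Bigl(\Bigl(\sum_{y\in B_{2s}(x)}\rho(N_y)\Bigr)^{1/2}+e^{-cs^\alpha}\Bigr).
\end{equation}

Suppose that $\UR(\ell,R,E',1/\ell)$ holds, with $\ell\le R$ and $E_0/16\le E'\le\gamma$. Assume that $\ell$ exceeds a large threshold, which will be independent of $R$. Put $E=E'-\ell^{-1/4}$, and let $L$ be a $B_{R+2\ell^2}(x)$-Hamiltonian. Lemma~\ref{lem:exp}, applied to $\EE_{B_{\ell/2}(y)}N_y$, gives $\|P_EN_yP_E\|\le Ce^{-c\ell^\alpha}$ for all $y\in B_{2\ell^2}(x)$. Apply \eqref{eq:union} with $s=\ell^2$ to the vector states in the range of $P_E$. Since the norm of an operator is at most twice its numerical radius,
\begin{equation}\label{eq:next}
 \|P_E(A-\omega(A))P_E\|\le\ell^{-2}\|A\|\qquad(A\in\A_{B_{\ell^2}(x)}).
\end{equation}
By \eqref{eq:two}, this implies $\UR(\ell^2,R+2\ell^2,E'-C\ell^{-1/4},\ell^{-2})$.

The hypothesis and Lemma~\ref{lem:start} let us start this recursion with $E'=E_0/8$, an arbitrarily large $\ell$, and some $R\ge\ell$. The scales are $\ell_j=\ell^{2^j}$ and $R_j\le R+4\ell_j$. Choose $\ell$ so large that the total loss of energy is less than $E_0/16$. Then \eqref{eq:next} gives $\FS(\ell_j,R_j,E_0/16)$ for every $j\ge1$. For large $j$ we have $\ell_j\le R_j\le5\ell_j$, so Theorem~\ref{thm:main} applies.
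\end{proof}

\end{document}
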